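\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\conf}{\mathrm{Conf}}
\newcommand{\diff}{\mathrm{d}}

\begin{document}

\title[Mountain passes and periodic billiard trajectories]
{Mountain passes and the multiplicity of\\ periodic billiard trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and elementary proof of Mazzucchelli's multiplicity theorem for
periodic trajectories with a prime power number of bounces in a strictly convex
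billiard, and we lower its bound on the Morse coindex to one.
\end{abstract}

\maketitle

\begin{quote}
\begin{footnotesize}
\tableofcontents
\end{footnotesize}
\end{quote}

\section{Introduction}

Let $S\subset\R^{N+1}$ be a smooth hypersurface that bounds a compact convex domain
and is strictly convex, in the sense that its second fundamental form is positive
definite. A billiard ball in this domain travels along chords of $S$, and passes from
one chord to the next by a mirror reflection. This paper is about the number of
different ways in which such a motion can close up.

For plane tables the subject goes back to Birkhoff \cite{Bi}, who found two periodic
trajectories for each admissible rational rotation number. In higher dimension there
is no rotation number. After the work of Babenko \cite{Bab}, lower bounds were
obtained by Farber and Tabachnikov \cite{FT1,FT2} and by Karasev \cite{Ka} from the
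topology of spaces of inscribed polygons.

All these results use the fact that the trajectories closing up after $n$ bounces are
the critical points of the perimeter $L_n$ of $n$-gons inscribed in $S$. When $n$ is
composite, a critical point may be a shorter trajectory run several times, so that
different values of $n$ need not give different trajectories. Mazzucchelli
\cite[Theorem~1.1]{Maz} overcame this difficulty, for $n$ ranging over the powers of a
prime, by building an iteration theory for billiards. His proof combines Bott-type
index formulas, the behavior of local homology under iteration and a homological
vanishing theorem with the Farber--Tabachnikov computation of the homology of the
cyclic configuration space.

Here we prove his theorem using only calculus and the connectedness of super-levels of
$L_n$. The statement of \cite{Maz} is the following one, with $N$ in place of $1$ in
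(ii) and without (iii). We write $D$ for the diameter of $S$.

\begin{thm}\label{t:main}
Let $S\subset\R^{N+1}$ be as above, with $N\geq2$, and let $p$ be a prime. Then either
there are infinitely many periodic billiard trajectories with $p^k$ bounces for some
$k\in\N$, or there are geometrically distinct periodic billiard trajectories
$\gamma_\alpha$, $\alpha\in\N$, with the following properties:
\begin{itemize}
\item[(i)] $\gamma_\alpha$ has $p^{k_\alpha}$ bounces, for some $k_\alpha\in\N$;
\item[(ii)] as a critical point of $L_{p^{k_\alpha}}$, $\gamma_\alpha$ has Morse
coindex at most $1$ and is not a local maximum;
\item[(iii)] the length of $\gamma_\alpha$ lies in the interval
$[(p^{k_\alpha}-3)D,\ p^{k_\alpha}D)$.
\end{itemize}
\end{thm}

As in \cite{Maz}, the period of a trajectory is not required to be minimal, and (ii)
concerns the critical point found, which may be an iterate. This is how (ii) is
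explained in the introduction of \cite{Maz}, and how it is proved in Section~4 of that
paper, where the finiteness assumption (F2) is applied to iterated and non-iterated
critical points alike. The underlying non-iterated trajectories are discussed in
Remark~\ref{r:roots}.

The reason why no iteration theory is needed is the estimate (iii). A longest
inscribed $n$-gon can be deformed into its own cyclic shift while losing at most $2D$
of its perimeter, however large $n$ is. The mountain pass between these two maxima is
therefore a trajectory whose mean chord length lies in $[D-3D/n,D)$. The mean chord
length does not change under iteration. Since it tends to $D$ without ever reaching it,
infinitely many different trajectories must occur.

Several ingredients are classical. The minimax between a longest polygon and its shift
is the one used by Birkhoff \cite{Bi} in the plane. Moving one piece of a curve at a
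time so as to keep the loss bounded is an idea of Bangert \cite{Ban}. It also
underlies the vanishing theorem of \cite{Maz}, and the result of Abbondandolo,
Macarini, Mazzucchelli and Paternain \cite{AMMP} that high iterates are not mountain
passes. In our setting the triangle inequality makes the loss independent of $n$, and
we apply this directly to global maxima. The formulation of the mountain pass principle
by means of compact connected sets goes back to Courant \cite{Co}. The description of
mountain pass points through the local disconnectedness of the levels, and its
consequences for the index and for local extrema, are due to Hofer \cite{Ho1,Ho2} and
to Pucci and Serrin \cite{PS}. We prove from scratch the version that we need, since it
must also cover the polygons with a side of length zero, where $L_n$ is not
differentiable. No result from the papers just cited is used.

\subsection{Organization of the paper}
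Section~\ref{s:prelim} fixes the notation and records two elementary facts on
geometrically distinct trajectories. In Section~\ref{s:pass} we construct a mountain
pass trajectory for a fixed number of bounces. Theorem~\ref{t:main} is deduced in
Section~\ref{s:proof}.

\section{Preliminaries}\label{s:prelim}

From now on $N\geq2$. The hypersurface $S$ is compact and connected. By strict
convexity, a line meets $S$ in at most two points, and every chord is transverse to $S$
at both of its ends.

We regard a point $\qq=(q_0,\dots,q_{n-1})$ of the closed manifold
$S^{\times n}=S\times\dots\times S$ as an inscribed polygon, with indices in $\Z_n$.
The \textbf{length functional}
\[
L_n:S^{\times n}\to\R,\qquad L_n(\qq)=\sum_{j\in\Z_n}|q_{j+1}-q_j|,
\]
is continuous, and invariant under the \textbf{shift}
$\sigma\qq=(q_1,\dots,q_{n-1},q_0)$. It is smooth on the open subset
\[
\conf_n(S)=\{\qq\in S^{\times n}\mid q_j\neq q_{j+1}\text{ for all }j\in\Z_n\},
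\]
and by a \textbf{critical point} of $L_n$ we always mean one in $\conf_n(S)$. If $u_j$
is the unit vector from $q_j$ to $q_{j+1}$, the gradient of $L_n$ with respect to $q_j$
is the component of $u_{j-1}-u_j$ tangent to $S$ at $q_j$. Its vanishing is the law of
reflection. Thus the critical points of $L_n$ are the \textbf{periodic billiard
trajectories with $n$ bounces}. The \textbf{Morse coindex} of a critical point is the
largest dimension of a subspace on which the Hessian of $L_n$ is positive definite.

Two periodic trajectories are \textbf{geometrically distinct} if they have different
images in $\R^{N+1}$. Two trajectories with the same image have a chord in common, and
an oriented chord determines the whole past and future of the motion. Hence their
sequences of bounce points, extended periodically to $\Z$, agree up to a translation
and possibly a reversal of the indices. This has two consequences.
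\begin{itemize}
\item[\textbf{(G1)}] At most $2n$ critical points of $L_n$ have a given image.
\item[\textbf{(G2)}] The \textbf{mean chord length} $\mu(\qq)=L_n(\qq)/n$ of a
periodic trajectory depends only on its image.
\end{itemize}

\section{Mountain passes of the length functional}\label{s:pass}

In this section we fix an integer $n\geq4$, we write $L=L_n$, and we prove the
following statement.

\begin{prop}\label{p:pass}
If $L$ has finitely many critical points, then it has a critical point $\zz$ of Morse
coindex at most $1$ which is not a local maximum and satisfies
\[
(n-3)D\leq L(\zz)<nD.
\]
\end{prop}

The proof is given in Subsection~\ref{ss:minimax}, after two lemmas.

\subsection{Joining a polygon to its shift}

\begin{lem}\label{l:path}
Every $\qq\in S^{\times n}$ is joined to $\sigma\qq$ by a path in $S^{\times n}$ along
which $L\geq L(\qq)-2D$.
\end{lem}

\begin{proof}
For $j=0,1,\dots,n-1$ in turn, move the $j$-th entry from $q_j$ to $q_{j+1}$ along any
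path in $S$. During the $j$-th move the polygon has the form
\[
(q_1,\dots,q_j,\,x,\,q_{j+1},\dots,q_{n-1}),\qquad x\in S,
\]
so it is the polygon $(q_1,\dots,q_{n-1})$ with one more vertex inserted. By the
triangle inequality its length is at least
\[
L_{n-1}(q_1,\dots,q_{n-1})\geq L(\qq)-|q_1-q_0|-|q_0-q_{n-1}|\geq L(\qq)-2D.\qedhere
\]
\end{proof}

\subsection{Local connectedness of super-levels}

\begin{lem}\label{l:local}
Let $c>0$ and $\Omega=\{L>c\}\subset S^{\times n}$. Let $\qq\in S^{\times n}$ be a
point with $L(\qq)\geq c$ which is not a critical point of value $c$ and Morse coindex
at most $1$. Then $\qq$ has an open neighborhood $U$ such that $U\cap\Omega$ is
contained in a single connected component of $\Omega$, and $\qq$ lies in the closure of
$\Omega$.
\end{lem}

\begin{proof}
If $L(\qq)>c$, take for $U$ the component of $\Omega$ containing $\qq$. If $L(\qq)=c$
and $\qq\in\conf_n(S)$ is a regular point, take a ball in a chart centered at $\qq$ in
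which $L-c$ is a coordinate, so that $U\cap\Omega$ is a half-ball.

There remain two cases with $L(\qq)=c$: either $\qq$ is a critical point of coindex at
least $2$, or $\qq\notin\conf_n(S)$. In both we will find coordinates
$(a,w)\in\R^d\times\R^{nN-d}$ centered at $\qq$, with $d\geq2$, and a box
$B=\{|a|\leq r,\ |w|\leq r\}$, with $r>0$, such that:
\begin{itemize}
\item[(a)] $L(a,0)>c$ whenever $0<|a|\leq r$;
\item[(b)] from every point of $B$ one can reach $\{|a|=r\}$ along a segment in $B$ on
which $w$ is constant and $L$ does not decrease.
\end{itemize}
This is enough. Indeed, (a) shows that $\qq$ lies in the closure of $\Omega$. By (a)
and compactness, there is $\rho\in(0,r]$ such that $\Omega$ contains the set
\[
T=\{|a|=r,\ |w|\leq\rho\},
\]
which is connected because $d\geq2$. By (b), every point of $\Omega$ that belongs to
$U=\{|a|<r,\ |w|<\rho\}$ is joined to $T$ inside $\Omega$.

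\smallskip
\emph{Case 1: $\qq$ is a critical point of coindex at least $2$.}
Take $d=2$, and choose the coordinates so that the Hessian of $L$ at $\qq$ is positive
definite on the $a$-plane. If $r$ is small, $L$ is strictly convex in $a$ throughout
$B$. Then (a) holds because $a=0$ is a critical point of $L(\cdot,0)$. Property (b)
holds because, starting from any point of a segment, a convex function is
non-decreasing towards at least one of the two ends.

\smallskip
\emph{Case 2: $\qq\notin\conf_n(S)$.}
Since $c>0$, the vertices do not all coincide, and so $q_{j-1}\neq q_j=q_{j+1}$ for
some $j$. Let $\psi$ be a local parametrization of $S$ by a neighborhood of the origin
in the tangent space $E=T_{q_j}S$, such that $\psi(0)=q_j$ and $\diff\psi(0)$ is the
inclusion $E\subset\R^{N+1}$. For a polygon $\xx$ near $\qq$ we write
\[
x_j=\psi(b+a),\qquad x_{j+1}=\psi(b),
\]
and we let $w$ consist of $b$ and of local coordinates for the other $n-2$ vertices.
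Here $d=N\geq2$. Only the vertex $x_j$ depends on $a$. Therefore, for a unit vector
$v\in E$ and small $t>0$,
\begin{equation}\label{e:radial}
\frac{\diff}{\diff t}L(tv,w)=
\Big\langle \frac{x_j-x_{j+1}}{|x_j-x_{j+1}|}+\frac{x_j-x_{j-1}}{|x_j-x_{j-1}|},\
\diff\psi(b+tv)v\Big\rangle .
\end{equation}
Let $(t,w)\to(0,0)$. Both $\diff\psi(b+tv)v$ and
\[
\frac{x_j-x_{j+1}}{t}=\int_0^1\diff\psi(b+stv)v\,\diff s
\]
tend to $v$, uniformly in $v$. So \eqref{e:radial} tends uniformly to
$1+\langle u,v\rangle$, where $u$ is the unit vector from $q_{j-1}$ to $q_j$. The chord
from $q_{j-1}$ to $q_j$ is transverse to $S$, so the orthogonal projection $u'$ of $u$
onto $E$ has norm less than $1$, and
\[
1+\langle u,v\rangle\geq1-|u'|>0.
\]
Hence, if $r$ is small, $t\mapsto L(tv,w)$ is strictly increasing on $[0,r]$ for all
unit vectors $v$ and all $|w|\leq r$. This gives (a) and (b).
\end{proof}

\subsection{The minimax argument}\label{ss:minimax}

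\begin{proof}[Proof of Proposition~\ref{p:pass}]
Let $\qq$ be a global maximum of $L$ on $S^{\times n}$. A polygon whose vertices
alternate between two points of $S$ at distance $D$ has at least $n-1$ sides of length
$D$, so that
\begin{equation}\label{e:max}
(n-1)D\leq L(\qq)\leq nD.
\end{equation}
In particular the vertices of $\qq$ do not all coincide, and $\sigma\qq$ is a global
maximum different from $\qq$.

For $b\leq L(\qq)$, let $C_b$ be the connected component of $\qq$ in the compact set
$\{L\geq b\}$, and put
\[
c=\sup\{b\leq L(\qq)\mid\sigma\qq\in C_b\},\qquad C=\bigcap_{b<c}C_b .
\]
Lemma~\ref{l:path} and \eqref{e:max} give $c\geq(n-3)D>0$. The set $C$ is connected,
being a nested intersection of compact connected sets. It contains $\qq$ and
$\sigma\qq$, and $L\geq c$ on it.

\begin{claim}\label{c:exists}
The set $C$ contains a critical point $\zz$ with $L(\zz)=c$ and Morse coindex at
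most $1$.
\end{claim}

Suppose not, and let $\Omega=\{L>c\}$. By Lemma~\ref{l:local}, every $\xx\in C$ lies in
the closure of $\Omega$, and has an open neighborhood $U_{\xx}$ that meets exactly one
component $V_{\xx}$ of $\Omega$. If $\yy\in C\cap U_{\xx}$, then $U_{\xx}\cap U_{\yy}$
is a neighborhood of $\yy$. It therefore meets $\Omega$, and $V_{\yy}=V_{\xx}$. Thus
$\xx\mapsto V_{\xx}$ is locally constant on the connected set $C$, and
$V_{\qq}=V_{\sigma\qq}$.

Since $\Omega$ is not empty, it contains the global maxima $\qq$ and $\sigma\qq$. By
what we have just shown, they lie in the same component of $\Omega$. This component is
open in a manifold, so it contains a path from $\qq$ to $\sigma\qq$. The minimum of $L$
along this path is larger than $c$, which contradicts the definition of $c$ and proves
the claim.

\begin{claim}\label{c:notmax}
The point $\zz$ is not a local maximum of $L$.
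\end{claim}

Otherwise $L\leq c$ on some open neighborhood $W\subset\conf_n(S)$ of $\zz$. As
$L\geq c$ on $C$, every point of $C\cap W$ is then a local maximum, and hence a
critical point. But $C$ is connected and has more than one point, so it has no isolated
points, and $C\cap W$ is infinite. This contradicts the hypothesis of the proposition
and proves the claim.

\smallskip
Finally, $\zz$ is in particular not a global maximum, and so
\[
(n-3)D\leq c=L(\zz)<L(\qq)\leq nD.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If some $L_{p^k}$ has infinitely many critical points, then by \textbf{(G1)} there are
infinitely many geometrically distinct trajectories with $p^k$ bounces, and the first
alternative holds.

Otherwise, Proposition~\ref{p:pass} applies with $n=p^k$ for every $k\geq2$. It gives a
critical point $\zz_k$ of $L_{p^k}$ which has Morse coindex at most $1$, is not a local
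maximum, and satisfies
\[
D-\frac{3D}{p^k}\leq\mu(\zz_k)<D.
\]
The numbers $\mu(\zz_k)$ converge to $D$ and are all smaller than $D$, so they are
strictly increasing along a subsequence $k_\alpha$. By \textbf{(G2)}, the trajectories
$\gamma_\alpha=\zz_{k_\alpha}$ are geometrically distinct, and they satisfy
(i)--(iii).
\end{proof}

\begin{rem}\label{r:roots}
Every critical point $\zz$ of $L_{p^k}$ is the $m$-fold iterate $(\yy,\dots,\yy)$ of a
non-iterated trajectory $\yy$, whose number of bounces $p^k/m$ is one of
$p,p^2,\dots,p^k$. So, in the first alternative, infinitely many non-iterated
trajectories have the same number of bounces, and this number is a power of $p$.
Moreover, the embedding $\xx\mapsto(\xx,\dots,\xx)$ pulls $L_{p^k}$ back to
$mL_{p^k/m}$, so the coindex of $\yy$ is at most that of $\zz$. Hence the second
alternative yields infinitely many geometrically distinct non-iterated trajectories of
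coindex at most $1$ whose numbers of bounces are powers of $p$. Neither the proof above
nor the one in \cite{Maz} addresses whether non-maximality also descends from $\zz$ to
$\yy$.
\end{rem}

\end{document}
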